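\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amsthm,amssymb,enumitem,url}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\ST}{ST}
\newcommand{\mexc}{\overline{\exc}}

\title{Optimal excess and stretch for low-cost spatial networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how closely a road network of given length can reproduce the Euclidean distances between $n$ cities in a cube of volume $n$ in $\R^d$, $d\ge2$. When length $bn$ may be added to the Steiner tree, the optimal excess route length is of order $b^{-1/(d-1)}\log n$, for random cities and in the worst case, over a wide range of $b$. This closes the gap between $\sqrt{\log n}$ and $\log n$ left by Aldous and Kendall in the plane, and solves their problem in all higher dimensions. We also prove that stretch $1+\eps$ costs length of order $\eps^{-(d^2-1)/(2d)}$ per city, which answers a question of Aldous and Lando.
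\end{abstract}

\section{Introduction}\label{sec:intro}

Let $X$ be a set of $n$ points, called \emph{cities}, in the cube $Q=[0,L]^d$, where $d\ge2$ and $L=n^{1/d}$. A \emph{network} is a connected finite union of line segments that contains $X$. The shortest network is the Steiner tree, whose length $\ST(X)$ is $O(n)$. Aldous and Kendall \cite{AK} discovered that in the plane a slightly longer network can offer routes that are almost straight. This raises the problem of finding the optimal trade-off between the length of a network and the length of its routes.

For a network $G$, write $\len(G)$ for its length and $\rho(x,y)$ for the length of a shortest path from $x$ to $y$ inside $G$. The \emph{excess} of a pair of cities is
\[
\exc(x,y)=\rho(x,y)-|x-y|,
\]
and $\mexc(G)$ is the average excess over all pairs of distinct cities. We call $X$ \emph{uniform} if it consists of $n$ independent uniform points of $Q$.

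\begin{thm}[Optimal excess]\label{t:excess}
Fix $d\ge2$ and $\eta\in(0,1/2)$, and let $b=b_n$ satisfy
\[
1/\log n\le b\le n^{1+1/d-\eta}.
\]
There are $c,C>0$, depending only on $d$ and $\eta$, such that the following statements hold for large $n$.
\begin{enumerate}[label={\rm(\alph*)},itemsep=1mm]
\item Every $X$ admits a network with $\len(G)\le\ST(X)+bn$ and
\[
\exc(x,y)\le C\,b^{-1/(d-1)}\log n\qquad\text{for all }x,y\in X.
\]
\item If $X$ is uniform, then with probability tending to one, every network with $\len(G)\le\ST(X)+bn$ satisfies
\[
\mexc(G)\ge c\,b^{-1/(d-1)}\log n .
\]
\item Fix $A,B\ge1$. Suppose that for some $r\le L^{1/2-\eta}$ the cities carry weights in $[0,1]$, with total at least $n/A$, such that each ball of radius $r$ has weight at most $Ar^d$. Then every network with $\len(G)\le Bn$ satisfies $\mexc(G)\ge c'\log n$, where $c'=c'(d,\eta,A,B)>0$.
\end{enumerate}
\end{thm}

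Thus a network of linear length can keep every excess below a multiple of $\log n$, in any dimension. Unless the cities are strongly clustered, no such network does better, even on average. The exponent $1+1/d$ cannot be raised, because the complete graph has length $O(n^{2+1/d})$ and no excess.

\begin{rem}
For $d=2$, Theorem 1 of \cite{AK} gives $\mexc(G)=O(\log n)$ with added length $\eps n$. It also gives $\mexc(G)=o(w_n\log n)$ with added length $o(n)$, for any $w_n\to\infty$. Theorem 2 there gives $\mexc(G)=\Omega(\sqrt{\log n})$ for networks of length $O(n)$ on equidistributed cities, and the authors report that they could not improve it even when the added length is $o(n)$. Their equidistribution hypothesis implies that of (c), see Remark \ref{r:equi}. So (c) closes the gap, and (b) shows that the factor $w_n$ cannot be removed. A logarithmic lower bound was known for one particular network, the isotropic Poisson line process \cite{Kendall}.
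\end{rem}

The construction in \cite{AK} uses the cells cut out by Poisson lines. For $d\ge3$ such lines form no cells and do not even meet. Dujmovi\'c, Morin and Smid \cite[Section 1.2]{DMS} pointed to this as the obstacle to a higher-dimensional version. As far as we know, (a) is the first such version.

Our methods also apply to multiplicative errors. A network has \emph{stretch} $1+\eps$ if $\rho(x,y)\le(1+\eps)|x-y|$ for all cities $x,y$. Let $\psi(X,\eps)$ be the infimum of $\len(G)/n$ over such networks.

\begin{thm}[Stretch--length exponent]\label{t:stretch}
Let $d\ge2$ and $\alpha=(d^2-1)/(2d)$. There are $c,C>0$ such that for all sufficiently small $\eps>0$,
\[
c\,\eps^{-\alpha}\le\liminf_{n\to\infty}\E\,\psi(X,\eps)\le\limsup_{n\to\infty}\,\sup_X\psi(X,\eps)\le C\eps^{-\alpha},
\]
where the expectation is over uniform $X$. In the plane, $\alpha=3/4$.
\end{thm}

Aldous and Lando \cite{AL} asked whether a common exponent governs the average case and the worst case in the plane; see also \cite{AldousOP}. They proved the lower bound $3/8$, and the upper bounds $3/4$ for the average case and $5/4$ for the worst case. Later work on light Steiner spanners lowers the worst-case bound to $1$ in the plane \cite{BT}, and gives $(d+1)/2$, up to logarithms, for $d\ge3$ \cite{LS2}. Those results compare $\len(G)$ with the minimum spanning tree. They cannot lead to Theorem \ref{t:stretch}, since the exponent in that comparison is at least $d/2>\alpha$ \cite{BT}.

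The starting point of our proofs is the strategy of Hil\'ario, Li and Panov \cite{HLP} for Poisson cylinders. They join two points at distance $T$ by growing a \emph{local network} around each, in layers of geometrically increasing size, until a single long line, the \emph{highway}, meets both. This happens once the radius of the local networks exceeds $\sqrt T$. We use this threshold at every scale, and in both directions.

$\bullet$ We build the local networks themselves out of highways. At distance $t$ from the source, a highway typically passes within $\sqrt t$ of the straight route, at an angle of order $1/\sqrt t$. Following it for length $t$ costs $O(1)$, and there are $O(\log n)$ scales. See Lemma \ref{l:planar}.

$\bullet$ In higher dimensions we take products of $d-1$ planar line processes. The resulting lines have bounded density, and they do intersect, so a route can change highways in each coordinate separately. See Proposition \ref{p:grid}.

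$\bullet$ Conversely, Hardy's inequality charges a route for each scale at which it fails to follow a well-aligned road. A given piece of road is well aligned for only a few pairs of cities, so a short network pays at most scales. See Proposition \ref{p:lower}.

$\bullet$ To treat small $b$, we show that nearly straight routes must cross many small holes in $X$, and that roads inside such holes are paid for by the added length $bn$. See Lemmas \ref{l:waste} and \ref{l:cross}.

Several ingredients have precedents. The concave envelope in Lemma \ref{l:planar} is a variant of the cell boundary in \cite{AK}. The lower bounds in \cite{AK,AL,BT} all use the fact that a short route is nearly parallel to its chord; the additional ingredient here is the control of position and direction together across all scales. The construction for Theorem \ref{t:stretch} places junctions on hyperplanes with spacing proportional to $\sqrt\eps$, as in \cite{LS1}, and arranges them in a hierarchy similar to that of \cite{Solomon}.

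We do not identify the optimal constants, nor the behavior for $b$ much smaller than $1/\log n$. In that range the geometry of the Steiner tree itself may matter.

Section \ref{sec:model} fixes the notation. Section \ref{sec:res} states the intermediate results, and Section \ref{sec:proof} contains all the proofs.

\section{Model, notation and conventions}\label{sec:model}

\subsection{Notation}
We write $B(z,r)$ for the open Euclidean ball. A \emph{tube} of length $h$ and radius $r$ is the set of points within distance $r$ of a segment of length $h$, called its axis. Length means one-dimensional Hausdorff measure, and logarithms are natural. The letters $c,C$ denote positive constants that may change between occurrences. They depend only on $d$, and on $\eta$ where it is present. Numbered constants stay fixed.

\subsection{Networks and routes}
A path may turn wherever two segments of a network meet. Networks may leave $Q$. This makes no difference, since projecting onto $Q$ increases neither lengths nor internal distances.

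Given $G$, choose for each ordered pair of distinct cities a shortest path $\gamma=\gamma_{xy}:[0,\rho(x,y)]\to G$ from $x$ to $y$, parametrized by arc length. We call it the \emph{route}. It is a simple polygonal path. Its direction and its deviation from the straight line are
\[
u=\frac{y-x}{|y-x|},\qquad D(s)=\gamma(s)-x-su .
\]

\section{Proof strategy and intermediate results}\label{sec:res}

\subsection{Highways and local networks}
Identify $(p,q)\in\R\times[-2,2]$ with the affine function $t\mapsto p+qt$. A \emph{planar line process} is a Poisson process on $\R\times[-2,2]$ with Lebesgue intensity.

Apart from the restriction on slopes, the lines through two vertical windows of sizes $r_1,r_2$ at distance $T$ have measure $r_1r_2/T$. The choice $r_1=r_2=\sqrt T$ corresponds to the highway of \cite{HLP}. The next lemma uses all the choices $r_1=2^k$, $r_2=2^{-k}T$ together.

\begin{lem}\label{l:planar}
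Let $\Pi$ be a planar line process, let $I=[t_1,t_2]$ have length $T\ge1$, and let $\varphi$ be affine with slope in $[-1,1]$. There are a random variable $S$ with
\[
\P(S>s)\le16\,T e^{-s/2}\qquad\text{for all } s\ge0,
\]
and a continuous function $f$ on $I$, made of finitely many pieces of lines of $\Pi$, such that $g=f-\varphi$ satisfies
\[
g\ge0,\qquad|g'|\le1,\qquad g(t_1)+g(t_2)\le2S,\qquad\int_I(g')^2\le32S+4 .
\]
\end{lem}

To second order, the excess of a path is a sum of integrals of this kind over the transverse coordinates. This leads to the following network, which does not depend on the cities.

\begin{prop}\label{p:grid}
For each integer $R\ge2$ there is a network $G_R$ on $V_R=\{0,\dots,R\}^d$ with $\len(G_R)\le CR^d$ and $\exc(x,y)\le C\log R$ for all $x,y\in V_R$.
\end{prop}

\subsection{Aligned routes}
Let $K,t>0$ and $2t\le|x-y|$. The route from $x$ to $y$ is \emph{aligned} at time $s\in[t,2t)$, and at the point $\gamma(s)$, if $\gamma'(s)$ exists and
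\[
|D(s)|\le\sqrt{Kt},\qquad|D'(s)|\le\sqrt{K/t}.
\]
For a Borel set $F\subseteq G$, let $m_t=m_t(x,y)$ be the measure of the set of $s\in[t,2t)$ with $\gamma(s)\in F$. Let $a_t=a_t(x,y)$ be the measure of those among them at which the route is aligned.

\begin{lem}\label{l:hardy}
Every route satisfies $\int|D'|^2=2\exc(x,y)$. If the intervals $[t,2t)$, $t\in\mathcal T$, are disjoint and contained in $[0,|x-y|]$, then
\begin{equation}\label{e:hardy}
\exc(x,y)\ge\frac K{40}\sum_{t\in\mathcal T}\frac{m_t-a_t}t .
\end{equation}
\end{lem}

A point of alignment nearly determines the line through the two cities.

\begin{lem}\label{l:tube}
If the route is aligned at time $s\in[t,2t)$, and $z=\gamma(s)$, $e=\gamma'(s)$, then
\[
|x-z+se|\le3\sqrt{Kt},\qquad\bigl|y-z-(|x-y|-s)e\bigr|\le2|x-y|\sqrt{K/t}.
\]
\end{lem}

For $w:X\to[0,1]$ and $U\subseteq\R^d$, put $w(U)=\sum_{x\in X\cap U}w(x)$. Given $0<r\le h$ and $A\ge1$, we call $w$ \emph{$(h,r,A)$-spread} if $w(X)\ge n/A$ and $w(\tau)\le Ahr^{d-1}$ for all tubes $\tau$ of length $h$ and radius $r$. In that case every tube $\tau'$ of length $h'\ge h$ and radius $r'\in[r,h']$ satisfies
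\begin{equation}\label{e:cover}
w(\tau')\le CA\,h'(r')^{d-1}.
\end{equation}
Indeed, $\tau'$ is covered by $C(h'/h)(r'/r)^{d-1}$ boxes with sides $h,r/\sqrt d,\dots,r/\sqrt d$, each of which lies in a tube of length $h$ and radius $r$.

\begin{prop}\label{p:lower}
For $A\ge1$ and $\kappa\in(0,1]$ there is $c_0=c_0(d,A,\kappa)>0$ with the following property. Let $w$ be $(h,r,A)$-spread, let $G$ be a network, and let $F\subseteq G$ be a Borel set with $\len(F)\le\beta n$. Put
\[
K=c_0\beta^{-1/(d-1)},\qquad t_0=\max\{1,h,K,r^2/K\}.
\]
Assume that $m_t(x,y)\ge\kappa t$ whenever $w(x)w(y)>0$, $\exc(x,y)\le K\log n$ and $t_0\le t\le|x-y|/2$. Then
\[
\mexc(G)\ge c_0K\log(c_0L/t_0).
\]
\end{prop}

For $F=G$ the assumption on $m_t$ holds automatically, with $\kappa=1$.

\subsection{Random cities and clearings}
Let $Q'=[L/4,3L/4]^d$. For $b$ and $\eta$ as in Theorem \ref{t:excess}, set
\begin{equation}\label{e:hr}
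h=L^{1-\eta/2},\qquad r=\bigl(h\,b^{-1/(d-1)}\bigr)^{1/2}.
\end{equation}

\begin{lem}\label{l:spread}
There is $A=A(d)$ such that for uniform $X$, with probability tending to one, the indicator of $X\cap Q'$ is $(h,r,A)$-spread.
\end{lem}

When $b$ is small, the choice $F=G$ is wasteful, because most of the length of $G$ is needed just to connect the cities. We instead use a part of $G$ that is not needed for this purpose.

Put $\delta=1/(32d)$ and let $\zeta\in(0,1/10)$. A point $z\in\delta\Z^d$ with $B(z,1/2)\subseteq Q$ is a \emph{clearing} if the closure of $B(z,1/3)$ contains no city, while every point of $\partial B(z,1/3)$ is within distance $\zeta$ of a city. Let $\cC$ be the union of the balls $B(z,1/8)$ over all clearings $z$.

\begin{lem}\label{l:waste}
If $\zeta=\zeta(d)$ is small enough, then for every $X$ and every network $G$,
\[
\len(G\cap\cC)\le C\bigl(\len(G)-\ST(X)\bigr).
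\]
\end{lem}

We fix such a $\zeta$ from now on.

\begin{lem}\label{l:cross}
There is $\kappa=\kappa(d)\in(0,1]$ such that for uniform $X$ the following holds with probability tending to one. For every network $G$, with $F=G\cap\cC$, we have $m_t(x,y)\ge\kappa t$ whenever
\[
x,y\in X\cap Q',\qquad\exc(x,y)\le\log^3n,\qquad\log^8n\le t\le|x-y|/2 .
\]
\end{lem}

\subsection{Networks of small stretch}
For Theorem \ref{t:stretch} one scale dominates: the distance $\eps^{-(d-1)/(2d)}$, at which a tube of aspect ratio $\sqrt\eps$ has volume of order one. Below this scale, pairs of cities rarely share their roads. Above it, highways become economical.

Given $\eps\le1/320$ and $t>0$, put $\omega=\sqrt{320\,\eps}$. An ordered pair of cities is \emph{isolated} if $2t\le|x-y|\le4t$ and the tube with axis $x+[-4t,6t]u$ and radius $13\omega t$ contains no third city.

\begin{lem}\label{l:isolated}
A network of stretch $1+\eps$ has length at least $t/4$ times the number of isolated pairs.
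\end{lem}

\begin{prop}\label{p:stretch}
For $0<\eps\le1/d$, every $X$ admits a network of stretch $1+C\eps$ and length at most $Cn\eps^{-\alpha}$.
\end{prop}

\section{Proofs}\label{sec:proof}

We use two classical facts. The first \cite{Few} is that any $k$ points in a cube of side $\ell$ in $\R^d$ can be joined by a tree of length at most
\begin{equation}\label{e:few}
C_0\,\ell\,k^{1-1/d},\qquad C_0=C_0(d).
\end{equation}
The tree may be taken inside the convex hull of the points. In particular, $\ST(X)\le C_0n$. The second is Hardy's inequality \cite[Theorem 327]{Hardy}: for $\phi\ge0$ on $(0,\infty)$,
\begin{equation}\label{e:H}
\int_0^\infty\Bigl(\frac1s\int_0^s\phi\Bigr)^2ds\le4\int_0^\infty\phi^2 .
\end{equation}
The lemmas come first, then the propositions, and finally the two theorems.

\begin{proof}[Proof of {\bf Lemma \ref{l:planar}}]
Translate time so that $I=[0,T]$, and subtract $\varphi$ from every line. These operations preserve Lebesgue measure on lines, and the new range of slopes contains $[-1,1]$. Let $N=\lceil\log_4T\rceil$.

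For $0\le k\le N$, consider the lines with slope in $(2^{-k-1},2^{-k}]$ that are nonnegative at time $0$. Let $\ell_k^+$ be the one that is lowest at time $0$, and put $E_k^+=2^{-k-1}\ell_k^+(0)$. Symmetrically, among the lines with slope in $[-2^{-k},-2^{-k-1})$ that are nonnegative at time $T$, let $\ell_k^-$ be the lowest at time $T$, and put $E_k^-=2^{-k-1}\ell_k^-(T)$.

The ranges of slopes are disjoint, so the $E_k^\pm$ are independent exponential variables of mean one. Their sum $S$ satisfies $\E e^{S/2}=4^{N+1}\le16T$, which gives the tail bound.

Let $g$ be the minimum of these $2N+2$ lines on $I$, and put $f=\varphi+g$. Then $g\ge0$, $|g'|\le1$ and $g(0)+g(T)\le2E_0^++2E_0^-\le2S$.

Suppose that $g'(t)>2^{1-k}$, where $2\le k\le N$. The line attaining the minimum at $t$ is nonnegative at $0$, so
\[
2^{1-k}t\le g(t)\le\ell_k^+(t)\le2^{k+1}E_k^++2^{-k}t .
\]
Hence $t\le2^{2k+1}E_k^+$. The times with $g'\in(2^{1-k},2^{2-k}]$ therefore contribute at most $4^{2-k}2^{2k+1}E_k^+=32E_k^+$ to $\int(g')^2$. Negative slopes are handled in the same way. At all remaining times $|g'|\le2^{1-N}$, and these contribute at most $4^{1-N}T\le4$.
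\end{proof}

\begin{proof}[Proof of {\bf Lemmas \ref{l:hardy} and \ref{l:tube}}]
Since $|\gamma'|=|u|=1$,
\[
\int_0^{\rho(x,y)}|D'|^2=\int_0^{\rho(x,y)}\bigl(2-2\ip{\gamma',u}\bigr)=2\rho(x,y)-2|x-y| .
\]
As $D(0)=0$, we may apply \eqref{e:H} to $|D'|$, extended by zero, and obtain
\[
\int_0^{\rho(x,y)}\Bigl(|D'(s)|^2+\frac{|D(s)|^2}{s^2}\Bigr)ds\le10\exc(x,y).
\]
At almost every time $s\in[t,2t)$ at which the route is not aligned, the integrand is at least $K/(4t)$. These times have measure at least $m_t-a_t$, and \eqref{e:hardy} follows.

For Lemma \ref{l:tube}, use $e-u=D'(s)$ to write
\[
x-z+se=sD'(s)-D(s),\qquad y-z-(|x-y|-s)e=-(|x-y|-s)D'(s)-D(s).
\]
Both bounds follow from $s<2t\le|x-y|$ and $\sqrt{Kt}=t\sqrt{K/t}$.
\end{proof}

\begin{proof}[Proof of {\bf Lemma \ref{l:spread}}]
For large $n$, the assumptions on $b$ give $1/n\le r\le h$ and
\[
hr^{d-1}=h^{(d+1)/2}b^{-1/2}\ge n^{\eta/2-\eta(d+1)/(4d)}\ge n^{\eta/8}.
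\]
Take a tube of length $h$ and radius $r$ that meets $Q$, and round the endpoints of its axis to $(r/\sqrt d)\Z^d$. This places it inside one of at most $n^C$ fixed tubes of radius $2r$ and length at most $2h$.

The number of cities in such a fixed tube is binomial, with mean at most $Chr^{d-1}$. For $A$ large, the Chernoff bound shows that it exceeds $Ahr^{d-1}$ with probability at most $\exp(-n^{\eta/8})$. A union bound controls all the tubes. Finally, $Q'$ contains at least $2^{-d-1}n$ cities with probability tending to one.
\end{proof}

\begin{proof}[Proof of {\bf Lemma \ref{l:waste}}]
Fix a clearing $z$. Let $\lambda(\sigma)=\len(G\cap B(z,\sigma))$, and let $k(\sigma)$ be the number of points of $G\cap\partial B(z,\sigma)$. We claim that $G$ can be changed inside $B(z,1/2)$ into a network that is shorter by at least $\lambda(1/8)/2$.

We may assume that $\lambda(1/8)>0$. Since $G$ is connected and contains cities, $k(\sigma)\ge1$ for all $\sigma\in(1/8,1/4)$. For such a $\sigma$, remove $B(z,\sigma)$ from $G$. Each remaining component contains one of the $k=k(\sigma)$ points on the sphere. There are two ways to restore connectivity.

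$\bullet$ Join the $k$ points by a tree in the closure of $B(z,\sigma)$. By \eqref{e:few} this costs at most $C_0k^{1-1/d}$.

$\bullet$ Discard the components that do not meet $\Sigma=\partial B(z,1/3)$. They lie in $B(z,1/3)$, so they contain no city. The closed $\zeta$-neighborhoods of the other components cover $\Sigma$, and each of them meets $\Sigma$. Since $\Sigma$ is connected, these components can be joined by at most $k-1$ segments of length at most $2\zeta$, all within distance $\zeta$ of $\Sigma$. This costs at most $2\zeta k$.

The claim follows if one of the two costs is at most $\lambda(\sigma)/2$ for some $\sigma$. Suppose not. The distance to $z$ is $1$-Lipschitz, so $\lambda'\ge k$ almost everywhere. Hence $\lambda'\ge\Phi(\lambda)$ almost everywhere on $(1/8,1/4)$, where
\[
\Phi(s)=\max\Bigl\{1,\ \frac s{4\zeta},\ \Bigl(\frac s{2C_0}\Bigr)^{d/(d-1)}\Bigr\}.
\]
This gives $1/8\le\int_0^\infty ds/\Phi(s)$. By dominated convergence the integral tends to zero as $\zeta\downarrow0$. So for small $\zeta=\zeta(d)$ we reach a contradiction, and the claim is proved.

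For the clearings in one coset of $\Z^d$, the balls $B(z,1/2)$ are disjoint. We can therefore make the changes one after another. The result is still a network, so summing over these clearings gives
\[
\sum_z\len\bigl(G\cap B(z,1/8)\bigr)\le2\bigl(\len(G)-\ST(X)\bigr).
\]
Now add up the $\delta^{-d}$ cosets.
\end{proof}

\begin{proof}[Proof of {\bf Lemma \ref{l:cross}}]
Let $m=\lceil\log^2n\rceil$ and $Q''=[L/8,7L/8]^d$. For $p,p'\in\delta\Z^d\cap Q''$ with $|p-p'|\ge3m-1$, let $z_i$ be a point of $\delta\Z^d$ nearest to $p+(i/m)(p'-p)$, for $0\le i<m$. For large $n$ the balls $B(z_i,1/2)$ are disjoint and lie in $Q$.

If the cities formed a Poisson process of intensity one on $Q$, the $z_i$ would be clearings independently, each with the same probability $\pi_0=\pi_0(d)>0$. Fewer than $\pi_0m/2$ of them would be clearings with probability at most $e^{-\pi_0m/8}$. The Poisson process has exactly $n$ points with probability at least $cn^{-1/2}$, and there are $O(n^2)$ pairs $p,p'$. So for uniform $X$, with probability tending to one, each of these sequences contains at least $\pi_0m/2$ clearings. We work on this event.

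Let $G,x,y,t$ be as in the statement. Lemma \ref{l:hardy} gives $\int|D'|^2\le2\log^3n$. By Cauchy--Schwarz, $\gamma(s)$ is within $O(\sqrt L\log^2n)$ of $Q'$ for all $s\le|x-y|$.

Choose $\lfloor t/(3m)\rfloor$ disjoint blocks of length $3m$ in $[t,2t)$. Call a block \emph{straight} if the integral of $|D'|^2$ over it is at most $\delta^2/(3m)$. Only $O(\log^5n)$ blocks are not straight, whereas $t/m\ge c\log^6n$. Thus at least $t/(6m)$ blocks are straight.

On a straight block starting at $s_0$, Cauchy--Schwarz gives
\[
|\gamma(s)-\gamma(s_0)-(s-s_0)u|\le\delta .
\]
Let $p,p'$ be points of $\delta\Z^d$ nearest to $\gamma(s_0)$ and $\gamma(s_0)+3mu$. For large $n$ they form one of the pairs above, and the corresponding $z_i$ satisfy
\[
|z_i-\gamma(s_0+3i)|\le(1+\sqrt d)\delta\le1/16 .
\]
If $z_i$ is a clearing, then $\gamma(s)\in\cC$ for $s_0+3i\le s<s_0+3i+1/16$. Therefore
\[
m_t\ge\frac t{6m}\cdot\frac{\pi_0m}2\cdot\frac1{16}=\frac{\pi_0}{192}\,t .\qedhere
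\]
\end{proof}

\begin{proof}[Proof of {\bf Lemma \ref{l:isolated}}]
Take $F=G$ and $K=320\,\eps t$, so that $\sqrt{K/t}=\omega$ and $\sqrt{Kt}=\omega t$. An isolated pair has $\exc(x,y)\le4\eps t$ and $m_t=t$. Hence \eqref{e:hardy} gives $a_t\ge t/2$. It suffices to show that all but finitely many $z\in G$ are points of alignment for at most two isolated pairs.

Apart from finitely many exceptions, $G$ coincides near $z$ with a segment, of direction $\pm e$ say. Put $\Lambda=z+[-4t,4t]e$. By Lemma \ref{l:tube}, both cities of any isolated pair aligned at $z$ lie within $8\omega t$ of $\Lambda$.

Let $(x,y)$ be one such pair, with $z=\gamma(s)$, and choose the sign so that $e=\gamma'(s)$. For $|\theta|\le4t$,
\[
|z+\theta e-x-(s+\theta)u|=|D(s)+\theta D'(s)|\le5\omega t .
\]
So the cities of any other such pair lie within $13\omega t$ of $x+[-4t,6t]u$. Since $(x,y)$ is isolated, that pair can only be $(y,x)$.
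\end{proof}

\begin{proof}[Proof of {\bf Proposition \ref{p:grid}}]
Take independent planar line processes $\Pi_{j,i}$, one for each ordered pair of distinct indices in $\{1,\dots,d\}$. A \emph{$j$-highway} is a line of the form
\[
\{z\in\R^d:\ z_i=\ell_i(z_j)\text{ for all }i\ne j\},\qquad\ell_i\in\Pi_{j,i}.
\]
Let $C_1=C_1(d)$ be a large integer, $M=2+2C_1$ and $\Lambda=[-MR,MR]^d$. Form the union of the following segments:
\begin{itemize}[itemsep=0pt,topsep=2pt]
\item the edges of the lattice $\Z^d$ inside $\Lambda$;
\item the intersections of all highways with $\Lambda$;
\item for each $j$-highway, and each point $z\in\Lambda$ on it with $z_j\in\Z$, a \emph{spur} from $z$ to a nearest lattice point.
\end{itemize}
Let $G_R$ be the component containing the lattice edges.

If a $j$-highway meets $\Lambda$, then $|\ell_i(0)|\le3MR$ for all $i\ne j$. By independence, the expected number of such highways is at most $(24MR)^{d-1}$. Each contributes length $O(R)$, spurs included. So $\E\len(G_R)\le CR^d$.

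For distinct $x,y\in V_R$, choose $j$ maximizing $T=|y_j-x_j|$, and assume that $y_j>x_j$. For $i\ne j$, let $\varphi_i$ be affine with $\varphi_i(x_j)=x_i$ and $\varphi_i(y_j)=y_i$. Its slope $v_i$ lies in $[-1,1]$. Apply Lemma \ref{l:planar} to $\Pi_{j,i}$, $[x_j,y_j]$ and $\varphi_i$, obtaining $f_i$, $g_i$ and $S_i$.

If $C_1$ is large, the probability that $S_i>C_1\log R$ for some $x,y,i$ is at most
\[
16\,dR\,(R+1)^{2d}R^{-C_1/2}\le1/4 .
\]
By Markov's inequality, there is thus a realization with $\len(G_R)\le CR^d$ in which all the $S_i$ are at most $C_1\log R$. Fix it.

Consider the curve whose $j$th coordinate is $t\in[x_j,y_j]$ and whose other coordinates are the $f_i(t)$. It stays in $\Lambda$, because $0\le f_i\le2R+2C_1\log R$. On any interval where all the $f_i$ are affine, it runs along a $j$-highway. Its endpoints carry spurs, so the whole curve lies in $G_R$.

Write $v=(v_i)_{i\ne j}$ and $g=(g_i)_{i\ne j}$. The Hessian of $v\mapsto\sqrt{1+|v|^2}$ is at most the identity, so
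\[
\sqrt{1+|v+g'|^2}\le\sqrt{1+|v|^2}+\frac{\ip{v,g'}}{\sqrt{1+|v|^2}}+\frac12|g'|^2 .
\]
Integrating, we see that the curve has length at most
\[
|x-y|+|g(y_j)-g(x_j)|+\frac12\int_{x_j}^{y_j}|g'|^2\le|x-y|+C\log R .
\]
Its endpoints are within $C\log R$ of $x$ and $y$. Spurs and lattice edges join them to $x$ and $y$ at a further cost of $C\log R$.
\end{proof}

\begin{proof}[Proof of {\bf Proposition \ref{p:lower}}]
Let $\theta=\theta(d,A)\in(0,1)$ be small, and require $c_0\le\theta/2$. We may assume that $t_0\le\theta L/2$, since otherwise the asserted bound is negative.

By \eqref{e:cover}, a ball of radius $\theta L$ has weight at most $CA\theta^dn$. We choose $\theta$ so that this is at most $n/(2A)$. Let $P$ be the set of ordered pairs with $w(x)w(y)>0$ and $|x-y|\ge\theta L$. Then
\[
W:=\sum_{(x,y)\in P}w(x)w(y)\ge\frac{n^2}{2A^2}.
\]
Let $\mathcal T$ consist of the numbers $t=2^kt_0\le\theta L/2$ with $k\ge0$. Its cardinality $J$ satisfies $\log(c_0L/t_0)\le J\le\log n$. Every pair in $P$ satisfies
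\begin{equation}\label{e:pair}
\exc(x,y)\ge\frac K{40}\sum_{t\in\mathcal T}\Bigl(\kappa-\frac{a_t(x,y)}t\Bigr).
\end{equation}
This is immediate if $\exc(x,y)>K\log n$. Otherwise it follows from \eqref{e:hardy} and the assumption on $m_t$.

Fix $t\in\mathcal T$, and a point $z\in F$ near which $G$ is a segment of direction $\pm e$. Suppose that the route of $(x,y)\in P$ is aligned at $z$ at a time in $[t,2t)$. By Lemma \ref{l:tube}, $x$ lies in the tube with axis $z+[-2t,2t]e$ and radius $3\sqrt{Kt}$. Likewise, $y$ lies in the tube with axis $z+[-\sqrt dL,\sqrt dL]e$ and radius $2\sqrt dL\sqrt{K/t}$.

These two tubes do not depend on the pair. Since $t_0\le t\le L$, the bound \eqref{e:cover} applies to both, and the product of their weights is at most
\[
CA^2\cdot t(Kt)^{(d-1)/2}\cdot L^d(K/t)^{(d-1)/2}=CA^2K^{d-1}nt .
\]
Routes are simple and have unit speed, so $a_t(x,y)$ is the length of the set of points of $F$ at which such alignment occurs. Integrating over $z\in F$ gives
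\[
\sum_{(x,y)\in P}w(x)w(y)\frac{a_t(x,y)}t\le CA^2K^{d-1}\beta n^2=CA^2c_0^{d-1}n^2\le\frac{\kappa W}2,
\]
provided that $c_0$ is small enough.

Multiply \eqref{e:pair} by $w(x)w(y)\le1$ and sum over $P$. The total excess over all ordered pairs is then at least $\kappa KJW/80$. Hence $\mexc(G)\ge\kappa KJ/(160A^2)$, and it remains to require $c_0\le\kappa/(160A^2)$.
\end{proof}

\begin{proof}[Proof of {\bf Proposition \ref{p:stretch}}]
In this proof, $t$ ranges over integer powers of two. Choose one, $t_*$, within a factor two of $\eps^{-(d-1)/(2d)}$. Put
\[
K_t=\eps\min\{t,\sqrt{tt_*}\},\qquad\sigma_t=\sqrt{K_tt},
\]
so that $\sigma_t\le\sqrt\eps\,t$ and $\sigma_t\le\sigma_{2t}\le2\sigma_t$. For $1\le j\le d$, let
\[
\Gamma_t^j=\{z\in\R^d:\ z_j\in t\Z,\ z_i\in\sigma_t\Z\text{ for }i\ne j\}.
\]
A ball of radius $10\sqrt d\,t$ contains at most $C(t/\sigma_t)^{d-1}$ points of $\Gamma_t^j\cup\Gamma_{2t}^j$. Let $t_{\min}\le t_*$ be smaller than $|x-y|/(8\sqrt d)$ for all distinct cities $x,y$. For each $j$, build two kinds of roads.

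$\bullet$ \emph{Local roads.} For $t_{\min}\le t\le t_*$, join every city to all points of $\Gamma_t^j$ within distance $10\sqrt d\,t$. Their total length is at most
\[
Cn\sum_{t\le t_*}t\,\eps^{-(d-1)/2}\le Cn\,t_*\eps^{-(d-1)/2}\le Cn\eps^{-\alpha}.
\]

$\bullet$ \emph{Highways.} For $t_*\le t\le L$, join every point of $\Gamma_t^j\cap[-L,2L]^d$ to all points of $\Gamma_t^j\cup\Gamma_{2t}^j$ within distance $10\sqrt d\,t$. There are at most $Cn/(t\sigma_t^{d-1})$ starting points, so the total length is at most
\[
Cn\sum_{t\ge t_*}\frac{t^{d-1}}{\sigma_t^{2(d-1)}}=Cn\sum_{t\ge t_*}K_t^{-(d-1)}\le Cn(\eps t_*)^{-(d-1)}\le Cn\eps^{-\alpha}.
\]

Given distinct cities $x,y$, choose $j$ maximizing $T=|y_j-x_j|$, and assume that $y_j>x_j$. Define the scale $\hat t$ by $4\hat t\le T<8\hat t$. For $t\le\hat t$, let $p_t$ be the point of $[x,y]$ whose $j$th coordinate is the least multiple of $t$ that is at least $x_j+t$. Let $q_t$ be the point of $[x,y]$ whose $j$th coordinate is the greatest multiple of $t$ that is at most $y_j-t$.

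If $\hat t\le t_*$, consider the sequence $x,p_{\hat t},y$. Otherwise consider
\[
x,\ p_{t_*},\ p_{2t_*},\ \dots,\ p_{\hat t},\ q_{\hat t},\ \dots,\ q_{2t_*},\ q_{t_*},\ y .
\]
The \emph{scale} of a step is the smallest subscript among its endpoints. A step of scale $t$ increases the $j$th coordinate by an amount in $[t,7t]$, and each scale occurs at most twice.

Move each $p_t$ and $q_t$ to a nearest point of $\Gamma_t^j$ with the same $j$th coordinate. It moves by at most $\sqrt d\,\sigma_t/2$. Consecutive points are now joined by roads that we have built. A step of scale $t$ has become a vector $\lambda u+\xi$ with $\lambda\ge t$ and $|\xi|\le C\sigma_t$, and
\[
|\lambda u+\xi|\le\lambda+\ip{u,\xi}+\frac{|\xi|^2}{2\lambda}\le\lambda+\ip{u,\xi}+CK_t .
\]
Over the whole sequence, the numbers $\lambda$ add up to $|x-y|$ and the vectors $\xi$ add up to zero. Hence
\[
\exc(x,y)\le C\sum_{t\le\hat t}K_t\le C\eps\hat t\le C\eps|x-y| .
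\]
The component containing the cities is the required network.
\end{proof}

\begin{proof}[Proof of {\bf Theorem \ref{t:excess}}]
(a) Let $K=C_2b^{-1/(d-1)}$ and $R=\lceil L/K\rceil$. For large $n$ we have $n^{-2}\le K\le C_2\log n$. Consequently $2\le R\le2L/K$ and $\log R\le C\log n$. If $C_2$ is large, the dilated network $KG_R$ from Proposition \ref{p:grid} has length at most
\[
CKR^d\le C2^dK^{1-d}n\le bn/2 .
\]

Walk around a Steiner tree of $X$, traversing each edge twice, and mark a point after every $C_3K\log n$ units of length, including the starting point. Join each mark to a nearest point of $KV_R$. These connections have total length at most
\[
\sqrt d\,K\Bigl(\frac{2C_0n}{C_3K\log n}+1\Bigr)\le\frac n{2\log n}\le\frac{bn}2,
\]
if $C_3$ and $n$ are large.

The union of the tree, the connections and $KG_R$ has length at most $\ST(X)+bn$. In it, each city is within internal distance $CK\log n$ of a point of $KV_R$, and any two points of $KV_R$ have excess at most $CK\log R$. This proves (a).

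(b) Work on the events of Lemmas \ref{l:spread} and \ref{l:cross}. Let $w$ be the indicator of $X\cap Q'$, and let $h,r$ be as in \eqref{e:hr}. Suppose that $\len(G)\le\ST(X)+bn$.

If $b\ge1$, take $F=G$, $\beta=(C_0+1)b$ and $\kappa=1$. If $b<1$, take $F=G\cap\cC$ and $\kappa$ from Lemma \ref{l:cross}; by Lemma \ref{l:waste} we may take $\beta=Cb$.

In both cases, the number $K$ in Proposition \ref{p:lower} is a constant multiple of $b^{-1/(d-1)}$. Thus $K\le C\log n$ and $h\le t_0\le Ch$. For large $n$ we have $K\log n\le\log^3n$ and $t_0\ge\log^8n$, so Lemma \ref{l:cross} supplies the assumption on $m_t$ in the second case. Proposition \ref{p:lower} now gives
\[
\mexc(G)\ge c_0K\log\bigl(cL^{\eta/2}\bigr)\ge c\,b^{-1/(d-1)}\log n .
\]

(c) A tube of length $r$ and radius $r$ is covered by $C$ balls of radius $r$, so the weights are $(r,r,CA)$-spread. Apply Proposition \ref{p:lower} with $F=G$, $\beta=B$ and $\kappa=1$. Then $K$ depends only on $d,A,B$, and $t_0=O(L^{1-2\eta})$. Hence $\mexc(G)\ge c'\log n$.
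\end{proof}

\begin{rem}\label{r:equi}
The most general hypothesis of \cite[Theorem 2]{AK} provides $k\ge c_1n$ of the cities and a disk of area $c_2n$, with $c_1,c_2>0$ fixed. It also provides a coupling of a uniform choice $Y$ among these $k$ cities with a uniform point $Y'$ of the disk, such that $\P(|Y-Y'|\le L_n)\to1$ for some $L_n=o(\sqrt{\log n})$. Set
\[
w(x)=k\,\P\bigl(Y=x,\ |Y-Y'|\le L_n\bigr)\in[0,1].
\]
For large $n$ the total weight is at least $c_1n/2$, and a disk of radius $r\ge L_n$ has weight at most $4\pi r^2/c_2$. So Theorem \ref{t:excess}(c) applies with $r=L^{1/4}$ and $\eta=1/4$.
\end{rem}

\begin{proof}[Proof of {\bf Theorem \ref{t:stretch}}]
The upper bound is Proposition \ref{p:stretch}, applied with $\eps/C$ in place of $\eps$.

For the lower bound, let $\eps\le1/320$ and $t=c_3\eps^{-(d-1)/(2d)}$. The tube in the definition of an isolated pair has volume at most $Ct^d\eps^{(d-1)/2}=Cc_3^d$. Choose $c_3=c_3(d)$ so that this is at most $1/2$.

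Condition on the positions of two cities at distance in $[2t,4t]$. The expected number of other cities in their tube is at most $1/2$, so the pair is isolated with probability at least $1/2$. For large $n$, the expected number of ordered pairs at such a distance is at least $cnt^d$. By Lemma \ref{l:isolated},
\[
\E\,\psi(X,\eps)\ge c\,t^{d+1}\ge c\,\eps^{-(d-1)(d+1)/(2d)}=c\,\eps^{-\alpha}.\qedhere
\]
\end{proof}

\end{document}
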